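# Boundary local time in the half-space directed landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-space directed landscape $\mathcal L^\rho$ is the scaling limit of half-space last passage percolation at the Baik–Rains transition, and $\rho\in\mathbb R$ is the strength of its boundary. We show that this parameter acts through a boundary local time.

1. The landscapes $(\mathcal L^\rho)_{\rho\in\mathbb R}$ admit exactly one monotone coupling with independent increments.
2. In this coupling, $\partial_\rho\mathcal L^\rho$ is the mass of a non-atomic measure on the times at which the geodesic touches the boundary. This measure is a function of $\mathcal L^\rho$. It is the scaling limit of the boundary weight collected by the lattice geodesic.
3. For all $\rho,\rho'$, the landscape $\mathcal L^{\rho'}$ is obtained from $\mathcal L^\rho$ by adding $\rho'-\rho$ times local time to the lengths of paths and optimizing again. For finite parameters, this gives a representation of the kind predicted by Dauvergne and Zhang.
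4. The contact set of a geodesic has Hausdorff dimension $2/3$ whenever its local time is positive.

**Contents.** 1. Introduction. 2. The landscape and a convex coupling. 3. Uniqueness of the monotone coupling. 4. Passage times between boundary points. 5. Construction of the local time. 6. Dimension of the contact set. 7. The local time representation.

## 1. Introduction

Half-space exponential last passage percolation (LPP) is built from independent weights $X(i,j)$, $i\ge j$. The weights off the diagonal are $\mathrm{Exp}(1)$. On the diagonal,
$$X(i,i)=\alpha^{-1}E_i,\qquad E_i\sim\mathrm{Exp}(1),\quad \alpha>0 .$$
The passage time $X(p;q)$ is the largest weight of an up-right path from $p$ to $q$ in $\{i\ge j\}$. The model has the depinning transition predicted by Kardar [Kar85] and established in [BR01b, BBCS18]:

- For $\alpha<\frac12$, geodesics are bound to the diagonal and fluctuations are Gaussian.
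- For $\alpha>\frac12$, geodesics are unbound and fluctuations have order $n^{1/3}$.
- In the critical window
$$\alpha=\tfrac12\big(1-\rho(2n)^{-1/3}\big),\qquad \rho\in\mathbb R, \tag{1.1}$$
fluctuations have order $n^{1/3}$ and their law depends on $\rho$.

Let $\mathbb H=[0,\infty)\times\mathbb R$. For $u=(x,s)\in\mathbb H$ put $u_n=(\lfloor ns+2^{5/3}n^{2/3}x\rfloor,\lfloor ns\rfloor)$ and $h_n(u)=4ns+2^{8/3}n^{2/3}x$. For $u=(x,s)$ and $v=(y,t)$ with $s<t$, and $\alpha$ as in (1.1), define
$$\mathcal L_n^\rho(u;v)=2^{-4/3}n^{-1/3}\big(X(u_n;v_n)-h_n(v)+h_n(u)\big).$$
We use the same bulk weights and the same $E_i$ for every $\rho$. Dauvergne and Zhang [DZ26] proved that for each fixed $\rho$, the field $\mathcal L^\rho_n$ converges in law to a random directed metric $\mathcal L^\rho$, the *half-space directed landscape*. It is also the expected limit of the half-space KPZ equation in its critical window, where Das and Serio [DS25] proved spatial tightness.

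For the KPZ equation the boundary parameter has a concrete meaning: in the Feynman–Kac formula it multiplies the local time of the polymer at the wall. In [DZ26], by contrast, each $\mathcal L^\rho$ is constructed separately, and the authors state the belief that the boundary effect has a local time representation. In this paper we construct the local time and prove such a representation between any two finite parameters. Here is the simplest consequence.

**Theorem 1.1** (Part of Theorems 1.4 and 1.6). *Let $\alpha=\frac12$, and let $\pi_n$ be the geodesic from $(0,0)$ to $(n,n)$. Then*
$$2^{-5/3}n^{-2/3}\sum_{(i,i)\in\pi_n}X(i,i)$$
*converges in law, jointly with $\mathcal L^0_n$, to an almost surely positive function of $\mathcal L^0$. The set of times at which the limiting geodesic lies on the boundary has Hausdorff dimension $2/3$ almost surely.*

### 1.1. Main results

#### 1.1.1. The coupling across boundary parameters

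**Definition 1.2.** A *monotone coupling* is a family $(\mathcal M^\rho)_{\rho\in\mathbb R}$ on one probability space such that:

1. each $\mathcal M^\rho$ has the law of $\mathcal L^\rho$;
2. $\mathcal M^\rho\le\mathcal M^{\rho'}$ almost surely whenever $\rho<\rho'$;
3. the restrictions of the family to time intervals with disjoint interiors are independent.

**Theorem 1.3.** *All monotone couplings have the same law. There is a version, denoted $(\mathcal L^\rho)_{\rho\in\mathbb R}$, that is continuous in $(\rho,u,v)$ and convex in $\rho$. The fields $\mathcal L^\rho_n(u;v)$ converge to it in law, uniformly on compact sets of $(\rho,u,v)$.*

The uniqueness statement does not refer to a lattice model. For example, [DZ26] also shows that half-space colored TASEP converges to $\mathcal L^\rho$. If its reservoirs are coupled through nested Poisson clocks, every joint subsequential limit is a monotone coupling. So colored TASEP converges to the same family, jointly over any finite set of parameters.

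#### 1.1.2. Local time

For a path $\gamma$ write $\gamma[r]=(\gamma(r),r)$. Whenever the derivative exists, set
$$\ell^\rho(u;v)=\partial_\rho\mathcal L^\rho(u;v).$$

**Theorem 1.4.** *Fix $\rho\in\mathbb R$ and points $u=(x,s)$, $v=(y,t)$ in $\mathbb H$ with $s<t$. Let $\gamma$ be the almost surely unique $\mathcal L^\rho$-geodesic from $u$ to $v$, and let $Z_\gamma=\{r:\gamma(r)=0\}$.*

*(a) Almost surely there is a measure $\ell_\gamma$ on $[s,t]$, supported on $Z_\gamma$, such that $\ell_\gamma([r,r'])=\ell^\rho(\gamma[r];\gamma[r'])$ for all $s\le r<r'\le t$. For a random constant $C$ and all $\delta\le\frac12$, every interval of length $\delta$ has mass at most $C\delta^{2/3}\log^3(1/\delta)$.*

*(b) The measure $\ell_\gamma$ is a measurable function of $\mathcal L^\rho$.*

*(c) Let $\pi_n$ be the lattice geodesic from $u_n$ to $v_n$, with $\alpha$ as in (1.1). Then, jointly with the convergence in Theorem 1.3,*
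$$2^{-5/3}n^{-2/3}\sum_{(i,i)\in\pi_n}X(i,i)\,\delta_{i/n}\ \xrightarrow{\ d\ }\ \ell_\gamma .$$

We call $\ell_\gamma$ the *boundary local time* of $\gamma$. By (a) and (b), for fixed endpoints $\ell^\rho(u;v)$ exists almost surely and is determined by $\mathcal L^\rho$. Our main result recovers every other landscape from these data.

**Theorem 1.5** (Local time representation). *Fix $\rho,\rho'\in\mathbb R$ and $u,v$ as above. Almost surely,*
$$\mathcal L^{\rho'}(u;v)=\sup\ \sum_{j=1}^m\Big[\mathcal L^\rho(p_{j-1};p_j)+(\rho'-\rho)\,\ell^\rho(p_{j-1};p_j)\Big]. \tag{1.2}$$
*The supremum is over all $m\ge1$ and all chains $u=p_0,p_1,\dots,p_m=v$ in $\mathbb H$ with increasing times and rational intermediate points. In particular, any one member of $(\mathcal L^\rho)_{\rho\in\mathbb R}$ determines all the others.*

The sum in (1.2) is the $\mathcal L^\rho$-length of a piecewise geodesic path plus $\rho'-\rho$ times its local time. So (1.2) is a zero-temperature analogue of the Feynman–Kac formula for a Robin boundary condition.

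#### 1.1.3. The contact set

**Theorem 1.6.** *In the setting of Theorem 1.4, the following hold almost surely.*

*(a) $\dim_H Z_\gamma\le 2/3$, with equality whenever $\ell_\gamma\ne0$.*

*(b) $\ell_\gamma\neq0$ if and only if $\mathcal L^{\rho'}(u;v)<\mathcal L^\rho(u;v)$ for all $\rho'<\rho$.*

*(c) If $\rho\ge0$ and both endpoints are on the boundary, then $\ell_\gamma\ne0$.*

**Remark 1.7** (What is not proved). We do not prove that the half-space KPZ equation converges to $\mathcal L^\rho$; see [DHT26] for the status of that problem. We do not prove universality of the critical point for non-exponential boundary weights. Formula (1.2) requires a finite base parameter $\rho$, so it does not construct $\mathcal L^\rho$ from the full-space landscape. Finally, we do not identify $\ell_\gamma$ with an occupation density of the path $\gamma$.

### 1.2. Proof ideas

#### 1.2.1. Uniqueness of the coupling

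Take two copies of $\mathcal L^{\rho'}$ that lie above the same $\mathcal L^\rho$. We pass from one to the other by exchanging $N$ time blocks, one at a time. Each increment has mean zero given the other blocks. Monotonicity and convexity bound the sum of the absolute increments in $L^1$, uniformly in $N$. Resampling a single block changes the total by only about $N^{-1/3}$. These three facts force the total to vanish.

#### 1.2.2. Reduction to boundary-to-boundary geodesics

On a time interval $I$, the geodesic $\omega_I$ joining the two boundary points is the leftmost geodesic. Any other geodesic follows $\omega_I$ between its first and last contacts in $I$. Questions about local time therefore reduce to $\omega_I$. An identity of Baik and Rains shows that the mean length of $\omega_I$ is analytic in $\rho$, and this rules out corners in $\rho$.

#### 1.2.3. The representation

Changing $\rho$ by a fixed amount changes the mean local time of $\omega_I$ by only $O(|I|)$. This bounds the error of the linear approximation in (1.2) on $I$. The errors are independent over disjoint blocks, so by a law of large numbers they spread out like a multiple of Lebesgue measure. A geodesic incurs them only near its contact set, which is Lebesgue null.

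### 1.3. Related works

*Half-space limits.* One-point laws in the critical window go back to [BR01b] at zero temperature and to [IMS22] at positive temperature. The half-space Airy line ensembles were constructed in [DY25, DSY26], and the half-space KPZ fixed point in [Zha24]. The closest work to ours is [DZ26], whose results we use throughout. It treats one value of $\rho$ at a time.

*Local times.* Ganguly and Zhang [GZ22] constructed the local time of a full-space geodesic on a vertical line, and showed that the corresponding zero set has dimension $1/3$. Their local time is an occupation density. Ours is a derivative in the boundary parameter, and the two constructions are different.

*Methods.* Comparing two directed metrics by exchanging time blocks is an idea from [DZ24, DZ26]. Comparing increments with those of a stationary solution goes back to [CP15]. The identity used in Section 4 is from [BR01a].

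**Organization.** Section 2 collects the inputs from [DZ26] and constructs a convex coupling. Section 3 proves Theorem 1.3, and Section 4 studies passage times between boundary points. Theorems 1.4, 1.6 and 1.5 are proved in Sections 5, 6 and 7, in that order.

**Notation.** Constants $C,c>0$ may change from line to line and may depend on fixed endpoints and parameters. We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm. A *contact* of a path is a time at which it equals $0$.

## 2. The landscape and a convex coupling

A *geodesic* of $\mathcal L^\rho$ is a continuous path $\gamma:[s,t]\to[0,\infty)$ along which $\mathcal L^\rho$ is additive. The next proposition collects results from [DZ26, Sections 1.1 and 1.2]. The symmetries under time shifts and time reversal, and the independence in (b), are inherited directly from the lattice.

**Proposition 2.1** ([DZ26]). *Fix $\rho\in\mathbb R\cup\{-\infty\}$. For $\rho=-\infty$, define $\mathcal L_n^\rho$ using $\alpha=1$.*

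*(a) The fields $\mathcal L_n^\rho$ converge in law, uniformly on compact sets, to a continuous field $\mathcal L^\rho$. Suppose this convergence is realized almost surely. Then, almost surely, every sequence of rescaled lattice geodesics with fixed end times and convergent endpoints is precompact, and its limit points are geodesics of $\mathcal L^\rho$.*

*(b) The law of $\mathcal L^\rho$ is invariant under time shifts and time reversal. Its restrictions to time intervals with disjoint interiors are independent. As fields,*
$$\mathcal L^{q\rho}(x,s;y,t)\overset d=q^{-1}\mathcal L^\rho(q^2x,q^3s;q^2y,q^3t),\qquad q>0 .$$
*Almost surely, for all endpoints and all $s<r<t$,*
$$\mathcal L^\rho(x,s;y,t)=\max_{z\ge0}\big[\mathcal L^\rho(x,s;z,r)+\mathcal L^\rho(z,r;y,t)\big]. \tag{2.1}$$

*(c) For each $b>0$ there is a random $M$ with $\mathbb P(M>a)\le2e^{-ca^{3/2}}$ such that, whenever $t-s\le b$,*
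$$\Big|\mathcal L^\rho(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le M(t-s)^{1/3}\log^2\frac{2|(x,s,y,t)|}{t-s}. \tag{2.2}$$

*(d) Almost surely, geodesics exist between all pairs of points, and they are Hölder continuous of every order below $2/3$. For fixed endpoints the geodesic is almost surely unique.*

*(e) Let $K>0$. Let $B$ be a Brownian motion on $[0,\infty)$ with variance $2$ and drift $-2K$, independent of $\mathcal L^K$. For $s<r$, the process $x\mapsto\sup_y[B(y)+\mathcal L^K(y,s;x,r)]$ has the same increments in law as $B$.*

Part (e) concerns the lowest member of the stationary horizon of [DZ26]; see also [BC23]. By (2.2), passage times have all moments. Moreover, for endpoints in a fixed compact set, every maximizer in (2.1) is at most $C(1+M)$.

**Lemma 2.2.** *Every subsequence of $(\mathcal L_n^\rho)_{\rho\in\mathbb R}$ has a further subsequence that converges in law, uniformly on compact sets of $(\rho,u,v)$. Any limit $(\mathcal L^\rho)_\rho$ is a continuous monotone coupling. Almost surely it has the following properties.*

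*(a) It is convex in $\rho$, and (2.1) holds for all $\rho\in\mathbb R$ simultaneously.*

*(b) For every compact $Q\subset(0,\infty)\times\mathbb R$ and every $K>0$, there is $\delta>0$ such that $\mathcal L^\rho(u;v)$ does not depend on $\rho\le K$ whenever $u,v\in Q$ and $t-s\le\delta$.*

*Proof.* Put $\varphi_n(\rho)=\rho/(1-\rho(2n)^{-1/3})$, so that $\alpha^{-1}=2+2^{2/3}n^{-1/3}\varphi_n(\rho)$. The rescaled weight of a lattice path $\pi$ is an affine function of $\varphi_n(\rho)$, with slope
$$(2n)^{-2/3}\sum_{(i,i)\in\pi}E_i\ \ge0. \tag{2.3}$$
Hence $\mathcal L_n^\rho(u;v)$ is a convex nondecreasing function of $\varphi_n(\rho)$. Also $\varphi_n(\rho)\to\rho$ locally uniformly.

By Proposition 2.1(a), we may pass to a subsequence along which the fields converge jointly for rational $\rho$. Convexity gives local Lipschitz bounds in $\rho$, in terms of the fields at integer parameters. So the convergence extends to all $\rho$ and is locally uniform. The limit is convex in $\rho$ and satisfies Definition 1.2.

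For $|\rho|\le K$ the limit lies between $\mathcal L^{-K}$ and $\mathcal L^K$. Thus (2.2) holds with one constant $M$ for all such $\rho$, and the maximizers in (2.1) are locally uniformly bounded. Therefore (2.1) extends from rational to real $\rho$.

For (b), take $K$ to be an integer and realize the convergence almost surely. For $s<r<t$ we have
$$\frac{x^2}{r-s}+\frac{y^2}{t-r}\ge\frac{(x-y)^2+4xy}{t-s}.$$
By (2.2), if $u,v\in Q$ and $t-s$ is small enough, no $\mathcal L^K$-geodesic from $u$ to $v$ has a contact. By Proposition 2.1(a), the lattice geodesic with parameter $K$ then avoids the diagonal for large $n$. It remains optimal when the diagonal weights are lowered. So $\mathcal L_n^\rho(u;v)=\mathcal L_n^K(u;v)$ for all $\rho\le K$ and all large $n$. ∎

We will use the following consequence.

**Corollary 2.3.** *Almost surely, the following holds for all $\rho,\rho'\in\mathbb R$. If an $\mathcal L^\rho$-geodesic from $u$ to $v$ has no contact in the open interval $(s,t)$, then $\mathcal L^{\rho'}(u;v)\ge\mathcal L^\rho(u;v)$.*

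*Proof.* Cut off a piece of duration $\varepsilon$ at each end. By (2.2), on these two pieces $\mathcal L^{\rho'}-\mathcal L^\rho\to0$ as $\varepsilon\to0$. Divide the rest of the geodesic so finely that Lemma 2.2(b) applies to each piece, and use (2.1) for $\mathcal L^{\rho'}$. ∎

## 3. Uniqueness of the monotone coupling

**Proposition 3.1.** *For $\rho<\rho'$ there is a measurable map $\Phi$ such that $\mathcal M^{\rho'}=\Phi(\mathcal M^\rho)$ almost surely in every monotone coupling.*

*Proof.* Take two monotone couplings. Construct a triple $(\Lambda_0,\Lambda_1,\Lambda_2)$ in which:

- $(\Lambda_0,\Lambda_1)$ has the law of $(\mathcal M^\rho,\mathcal M^{\rho'})$ in the first coupling;
- $(\Lambda_0,\Lambda_2)$ has that law in the second coupling;
- $\Lambda_1$ and $\Lambda_2$ are conditionally independent given $\Lambda_0$.

It suffices to prove $\Lambda_1=\Lambda_2$. Indeed, taking the two couplings equal shows that the conditional law of $\mathcal M^{\rho'}$ given $\mathcal M^\rho$ is a point mass. Taking them different shows that this point does not depend on the coupling.

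Fix $u,v$ and set $D=\Lambda_1(u;v)-\Lambda_2(u;v)$. Divide $[s,t]$ into $N$ equal blocks. By (2.1), each field is determined by its restrictions to the blocks and to the two outer half-lines. By Definition 1.2(3), the conditional law of $\Lambda_i$ given $\Lambda_0$ factorizes over these intervals. Hence the restrictions of the *triple* to different blocks are independent. Let $\mathcal G_k$ be generated by its restrictions to all blocks except the $k$-th.

**Step 1: exchanging blocks.** Let $H_k$ be the passage time from $u$ to $v$ obtained by composing, as in (2.1), the field $\Lambda_1$ on the first $k$ blocks and $\Lambda_2$ on the others. Each $H_k$ has the law of $\mathcal L^{\rho'}(u;v)$. Put $D_k=H_k-H_{k-1}$. Then
$$D=\sum_{k=1}^ND_k,\qquad \mathbb E[D_k\mid\mathcal G_k]=0,\qquad \|D_k\|_2\le C. \tag{3.1}$$
The middle identity holds because $\Lambda_1$ and $\Lambda_2$ have the same law on block $k$, and this block is independent of $\mathcal G_k$.

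**Step 2: the total absolute increment.** For $\mathbf r\in\mathbb R^N$, let $\psi(\mathbf r)$ be the mean passage time from $u$ to $v$ when the blocks are independent and block $k$ has the law of $\mathcal L^{r_k}$. This function depends only on the marginal laws. Computing it in a coupling from Lemma 2.2 shows that it is convex.

Replace block $k$ in $H_k$ by $\Lambda_0$. The result is below both $H_k$ and $H_{k-1}$, and its mean is $\psi(\rho'\mathbf 1-(\rho'-\rho)e_k)$. Let $g$ be a subgradient of $\psi$ at $\rho'\mathbf 1$. Then
$$\mathbb E|D_k|\le2\big[\psi(\rho'\mathbf 1)-\psi(\rho'\mathbf 1-(\rho'-\rho)e_k)\big]\le2(\rho'-\rho)g_k .$$
Also $\sum_kg_k\le\psi((\rho'+1)\mathbf 1)-\psi(\rho'\mathbf 1)$, and the right side does not depend on $N$. Therefore
$$\sum_{k=1}^N\mathbb E|D_k|\le C. \tag{3.2}$$

**Step 3: resampling one block.** Replace the triple on block $k$ by an independent copy. Let $\Lambda_i^{(k)}$ and $D^{(k)}$ be the resulting fields and difference. For $i=1,2$, both $\Lambda_i$ and $\Lambda_i^{(k)}$ satisfy (2.2) on $[s,t]$. Let $M$ be the largest of the four constants.

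Take a geodesic from $u$ to $v$ for one of $\Lambda_i,\Lambda_i^{(k)}$. Its positions at the ends of block $k$ are at most $C(1+M)$. Use these positions in (2.1) for the other field. The two fields agree outside block $k$, and inside it both are close to the same parabola. Exchanging their roles gives
$$|\Lambda_i(u;v)-\Lambda_i^{(k)}(u;v)|\le CMN^{-1/3}\log^2\big((2+M)N\big).$$
Hence $\Delta_k:=|D-D^{(k)}|$ satisfies $\|\Delta_k\|_p\le C_pN^{-1/4}$ for every $p$.

**Step 4: conclusion.** Given $\mathcal G_k$, the variables $D_k$ and $D^{(k)}$ are independent. So $\mathbb E[D_kD^{(k)}]=0$ by (3.1). Using $\Delta_k\le N^{-1/8}+N^2\Delta_k^{17}$, we get
$$\mathbb E[D^2]=\sum_k\mathbb E\big[D_k(D-D^{(k)})\big]\le N^{-1/8}\sum_k\mathbb E|D_k|+N^2\sum_k\|D_k\|_2\,\|\Delta_k^{17}\|_2 .$$
By (3.1), (3.2) and Step 3, the right side is at most $CN^{-1/8}+CN^{-5/4}$. Letting $N\to\infty$ gives $D=0$. Continuity in $(u,v)$ finishes the proof. ∎

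*Proof of Theorem 1.3.* Given finitely many parameters, apply Proposition 3.1 with $\rho$ the smallest of them. This determines their joint law. In particular, all subsequential limits in Lemma 2.2 agree, which gives the convergence. ∎

From now on $(\mathcal L^\rho)_\rho$ denotes this family. By uniqueness, the symmetries in Proposition 2.1(b) hold jointly in $\rho$.

## 4. Passage times between boundary points

Let $\mathcal A(x)=\mathcal L^{-\infty}(0,0;x,1)$. Let $B$ be an independent driftless Brownian motion of variance $2$, and define
$$\mathfrak m(\rho)=\max_{x\ge0}\big[\mathcal A(x)+B(x)+2\rho x\big].$$

**Lemma 4.1.** *For each $\rho\in\mathbb R$, we have $\mathcal L^\rho(0,0;0,1)\overset d=\mathfrak m(\rho)$.*

*Proof.* Let $X^0$ be the LPP model with zero diagonal. Let $S_k$ be the partial sums of an independent sequence of $\mathrm{Exp}(1)$ variables. The boundary parameter can be traded for one extra row:
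$$X(1,1;n,n)\overset d=\max_{1\le k\le n}\big[X^0(1,1;n,n-k+1)+\alpha^{-1}S_k\big]. \tag{4.1}$$
This is the exponential limit of an identity in [BR01a, Section 7]; see also [BBC20].

Paths in $X^0$ may be kept strictly below the diagonal. That region is a translate of the model with $\alpha=1$. Put $k=2^{5/3}n^{2/3}x$. After subtracting $4n$ and multiplying by $2^{-4/3}n^{-1/3}$, the bracket in (4.1) converges locally uniformly in $x$ to $\mathcal A(x)+B(x)+2\rho x$. This follows from Proposition 2.1(a) and Donsker's theorem.

It remains to show that the maximizer $k^*$ is $O(n^{2/3})$ in probability. Raising $\rho$ to $\rho+1$ raises the rescaled maximum by at least $(1+o(1))(2n)^{-2/3}S_{k^*}$. Both rescaled maxima are tight, by (4.1) and Proposition 2.1(a). Hence $n^{-2/3}S_{k^*}$ is tight, and so is $n^{-2/3}k^*$. ∎

**Lemma 4.2.** *The function $m(\rho)=\mathbb E\,\mathcal L^\rho(0,0;0,1)$ is real analytic, and $m(\rho)\to\mathbb E\mathcal A(0)$ as $\rho\to-\infty$. Moreover, for $\rho\ge1$,*
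$$\mathbb P\big(\mathcal L^\rho(0,0;0,1)\le\rho^2/2\big)\le Ce^{-c\rho^2}. \tag{4.2}$$

*Proof.* For $j\ge1$, let $\mathfrak m_j(\rho)$ be the maximum restricted to $[0,j]$. Set $\mathfrak m_0=0$ and $V_j=\mathfrak m_{j+1}(0)-\mathfrak m_j(0)$. By (2.2) and Gaussian tails, $\mathbb P(V_j\ne0)\le Ce^{-cj^2}$ and $\|V_j\|_4\le C$. So $\|V_j\|_2\le Ce^{-cj^2}$.

By Lemma 4.1 and the Cameron–Martin theorem,
$$m(\rho)=\sum_{j\ge0}\mathbb E\Big[V_j\,e^{\rho B(j+1)-\rho^2(j+1)}\Big].$$
For complex $\rho$ with $|\rho|\le K$, the exponential has $L^2$ norm at most $e^{CK^2(j+1)}$. The series therefore defines an entire function.

The limit at $-\infty$ holds because $\mathfrak m(\rho)\downarrow\mathcal A(0)$. For (4.2), evaluate the bracket at $x=\rho$. This gives $\mathfrak m(\rho)\ge\rho^2+B(\rho)-CM\log^2(2+\rho)$. ∎

By scaling, for $\delta=b-a>0$,
$$\mathbb E\,\mathcal L^\rho(0,a;0,b)=\delta^{1/3}m(\rho\delta^{1/3}). \tag{4.3}$$

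## 5. Construction of the local time

Let $\ell^\rho_-(u;v)\le\ell^\rho_+(u;v)$ be the left and right derivatives in $\rho$. They are nonnegative. By convexity, $\ell_-^\rho$ is a supremum of continuous difference quotients and $\ell_+^\rho$ is an infimum of them. So $\ell_-^\rho$ is lower semicontinuous and $\ell^\rho_+$ is upper semicontinuous in $(u,v)$.

**Lemma 5.1.** *Fix $\rho$. Almost surely the following hold.*

*(a) If every geodesic from $u$ to $v$ passes through an intermediate point $w$, then $\ell^\rho_\pm(u;v)=\ell^\rho_\pm(u;w)+\ell^\rho_\pm(w;v)$.*

*(b) For each compact $Q\subset\mathbb H$ there is a random $C$ such that*
$$\ell_+^\rho(u;v)\le C(t-s)^{2/3}\log^3\frac1{t-s}\qquad\text{for } u,v\in Q,\ \ t-s\le\tfrac12 .$$

*Proof.* (a) Write $w=(z_0,r)$ and $G(\sigma,z)=\mathcal L^\sigma(u;z,r)+\mathcal L^\sigma(z,r;v)$. Every maximizer of $G(\rho,\cdot)$ lies on a geodesic, so $z_0$ is the only one. The inequality $\ell^\rho_+(u;v)\ge\partial_+G(\rho,z_0)$ is immediate.

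For the converse, let $z_\sigma$ maximize $G(\sigma,\cdot)$. These points are bounded, so $z_\sigma\to z_0$ as $\sigma\downarrow\rho$. For $\rho<\sigma<\rho+\eta$, convexity gives
$$\frac{\mathcal L^\sigma(u;v)-\mathcal L^\rho(u;v)}{\sigma-\rho}\le\frac{G(\sigma,z_\sigma)-G(\rho,z_\sigma)}{\sigma-\rho}\le\frac{G(\rho+\eta,z_\sigma)-G(\rho,z_\sigma)}{\eta}.$$
Let $\sigma\downarrow\rho$ and then $\eta\downarrow0$. The left derivative is treated in the same way.

(b) Let $\delta=2^{-j}$ with $\delta/2<t-s\le\delta$, and put $\kappa=\delta^{-1/3}$. For large $j$,
$$\ell_+^\rho(u;v)\le2\kappa^{-1}\big(\mathcal L^\kappa(u;v)-\mathcal L^\rho(u;v)\big). \tag{5.1}$$
Rescale $\mathcal L^\kappa$ to $\mathcal L^1$ and apply (2.2). This shows that $\mathcal L^\kappa(u;v)$ is within $CM_j\delta^{1/3}j^2$ of $-(x-y)^2/(t-s)$, where the $M_j$ are identically distributed. By Borel–Cantelli, $M_j\le j$ for all large $j$. Also $\mathcal L^\rho(u;v)$ is within $CM\delta^{1/3}j^2$ of the same parabola. So (5.1) is at most $C\delta^{2/3}j^3$. The finitely many remaining values of $j$ are handled by compactness. ∎

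For an interval $I=[a,b]$ with rational endpoints, let $\omega_I^\rho$ be the almost surely unique $\mathcal L^\rho$-geodesic from $(0,a)$ to $(0,b)$.

**Lemma 5.2.** *Fix $\rho<\rho'$. Almost surely, the following hold for all rational intervals $I$.*

*(a) Every $\mathcal L^\rho$-geodesic $\gamma$ whose time interval contains $I$ satisfies $\omega^\rho_I\le\gamma$ on $I$.*

*(b) Every $\mathcal L^\rho$-geodesic $\gamma$ between two boundary points with times in $I$ satisfies $\gamma\le\omega^\rho_I$ on its time interval.*

*(c) $\omega_I^{\rho'}\le\omega_I^\rho$.*

*Proof.* If (a) or (b) fails, the strict reverse inequality holds on an open interval at whose ends the two paths agree. Splicing $\gamma$ into $\omega_I^\rho$ on that interval gives a second geodesic, a contradiction.

If (c) fails, then $\omega_I^{\rho'}>\omega_I^\rho\ge0$ on an open interval, and the two paths meet at points $p,q$ at its ends. Corollary 2.3 and monotonicity give $\mathcal L^\rho(p;q)=\mathcal L^{\rho'}(p;q)$. Since $\mathcal L^{\rho'}\ge\mathcal L^\rho$, the segment of $\omega^\rho_I$ from $p$ to $q$ is then also an $\mathcal L^{\rho'}$-geodesic. This contradicts the uniqueness of $\omega_I^{\rho'}$. ∎

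*Proof of Theorem 1.4.* **Step 1: boundary endpoints.** By (4.3), Lemma 4.2 and dominated convergence, $\ell_+^\rho(0,a;0,b)$ and $\ell_-^\rho(0,a;0,b)$ have the same finite mean. Hence they are almost surely equal, for all rational $a<b$.

By Lemma 5.1(a), the nonnegative quantity $\ell^\rho_+-\ell^\rho_-$ is additive along any unique geodesic. It therefore vanishes on every segment of every $\omega^\rho_I$.

**Step 2: general endpoints.** Both $\ell_\pm^\rho$ are additive along $\gamma$. By Lemma 5.1(b), they define non-atomic measures on $[s,t]$ that obey the bound in (a). By Lemma 2.2(b), these measures vanish on every closed interval without contacts. So they are supported on $Z_\gamma$.

Let $p<q$ be contacts in $(s,t)$, and choose a rational interval $I$ with $[p,q]\subset I\subset(s,t)$. By Lemma 5.2(a), $p$ and $q$ are contacts of $\omega^\rho_I$. By Step 1, the two measures give $[p,q]$ the same mass.

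For any closed interval inside $(s,t)$, apply this to its first and last contacts. If it has fewer than two contacts, both masses are zero. Thus the two measures coincide, which proves (a).

**Step 3: measurability.** The right derivative depends only on $\mathcal L^\rho$ and the fields $\mathcal L^{\rho+1/k}$, $k\ge1$. These are functions of $\mathcal L^\rho$ by Proposition 3.1. The geodesic $\gamma$ is also a function of $\mathcal L^\rho$. This proves (b).

**Step 4: the lattice limit.** Realize the convergence in Theorem 1.3 almost surely. By Proposition 2.1(a) and uniqueness, the rescaled geodesics $\pi_n$ converge to $\gamma$.

Fix $r\in(s,t]$, and consider the part of $\pi_n$ up to row $\lfloor nr\rfloor$. It is a geodesic whose rescaled endpoint tends to $\gamma[r]$. Its slope (2.3) is a subgradient, at $\varphi_n(\rho)$, of the convex function that gives its rescaled passage time. These convex functions converge to $\sigma\mapsto\mathcal L^\sigma(u;\gamma[r])$, which is differentiable at $\rho$ by (a). So the slopes converge to $\ell_\gamma([s,r])$.

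Finally, $E_i=\alpha X(i,i)$ and $\alpha\to\frac12$. This proves (c). ∎

## 6. Dimension of the contact set

**Lemma 6.1.** *In the setting of Theorem 1.4, fix $a>0$. For all $r\in[s+a,t-a]$ and all small $\varepsilon$,*
$$\mathbb P(\gamma(r)\le\varepsilon)\le C\varepsilon^{1/2}\log(1/\varepsilon).$$

*Proof.* The point $\gamma(r)$ maximizes $f+g$, where $f(z)=\mathcal L^\rho(u;z,r)$ and $g(z)=\mathcal L^\rho(z,r;v)$. Take $K=\log(1/\varepsilon)$, which exceeds $|\rho|$ for small $\varepsilon$. With $B$ as in Proposition 2.1(e), independent of the whole family, set
$$F(z)=\max_{y'\ge0}\big[B(y')+\mathcal L^K(y',s;z,r)\big].$$
For each $z$, choose a maximizer $y'$ and an $\mathcal L^K$-geodesic $\pi_z$ from $(y',s)$ to $(z,r)$.

**Step 1: the geodesics $\pi_z$ reach the boundary.** Let $\mathsf T$ be the event that every $z\in(0,1]$ satisfies
$$F(z)>\max_{y'}\big[B(y')+\mathcal L^0(y',s;z,r)\big]. \tag{6.1}$$
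By Corollary 2.3, on $\mathsf T$ each such $\pi_z$ has a contact in $(s,r)$.

By (2.2) and Gaussian tails, the supremum over $z\le1$ of the right side of (6.1) exceeds $\lambda$ with probability at most $Ce^{-c\lambda}$. With $r'=(s+r)/2$, the left side is at least
$$\mathcal L^K(0,s;0,r')+\inf_{z\le1}\mathcal L^0(0,r';z,r).$$
By (4.2), scaling and (2.2), this is at least $cK^2$ with probability at least $1-Ce^{-cK^2}$. Hence $\mathbb P(\mathsf T^c)\le Ce^{-cK^2}$.

**Step 2: comparison of increments.** We claim that on $\mathsf T$,
$$f(z')-f(z)\ge F(z')-F(z)\qquad\text{for }0\le z<z'\le1. \tag{6.2}$$
Let $\pi$ be an $\mathcal L^\rho$-geodesic from $u$ to $(z,r)$. The path $\pi_{z'}$ has a contact, and it ends to the right of $\pi$. So the two paths meet. Let $w$ be their last meeting point.

After $w$, the path $\pi_{z'}$ lies strictly to the right of $\pi$ and has no contact. By Corollary 2.3 and monotonicity, $\mathcal L^\rho(w;z',r)=\mathcal L^K(w;z',r)$. Therefore
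$$f(z')-f(z)\ge\mathcal L^\rho(w;z',r)-\mathcal L^\rho(w;z,r)\ge\mathcal L^K(w;z',r)-\mathcal L^K(w;z,r)\ge F(z')-F(z).$$
The first inequality holds because $w$ lies on $\pi$, and the last because $w$ lies on $\pi_{z'}$.

**Step 3: conclusion.** Reverse time and use an independent copy of $B$ at time $t$. This gives a process $F'$ and an event $\mathsf T'$ on which the analogue of (6.2) holds for $g$. The processes $F$ and $F'$ are independent. So the increments of $F+F'$ are those of a Brownian motion with variance $4$ and drift $-4K$.

On $\mathsf T\cap\mathsf T'\cap\{\gamma(r)\le\varepsilon\}$, inequality (6.2) and its analogue show that $F+F'$ attains its maximum over $[0,1]$ in $[0,\varepsilon]$.

Such a Brownian motion stays within $\lambda$ above its starting value for a time $\frac12$ with probability at most $CK\lambda$. Its drop from its maximum on $[0,\varepsilon]$ to its value at $\varepsilon$ has mean at most $C\varepsilon^{1/2}$. By the Markov property at $\varepsilon$, the event above has probability at most $CK\varepsilon^{1/2}$. Since $e^{-cK^2}\le\varepsilon$ for small $\varepsilon$, the lemma follows. ∎

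*Proof of Theorem 1.6.* (a) Fix $a,\eta>0$. By Proposition 2.1(d), almost surely for all small $\delta$, a contact in $[r,r+\delta]$ forces $\gamma(r)\le\delta^{2/3-\eta}$.

Consider the dyadic intervals $[r,r+\delta]\subset[s+a,t-a]$. By Lemma 6.1, the expected number of them with $\gamma(r)\le\delta^{2/3-\eta}$ is at most $C\delta^{-2/3-\eta}$. By Markov's inequality and Borel–Cantelli, this number is at most $\delta^{-2/3-2\eta}$ for all small dyadic $\delta$. Letting $\eta,a\downarrow0$ gives $\dim_HZ_\gamma\le2/3$.

If $\ell_\gamma\ne0$, the mass distribution principle and Theorem 1.4(a) give $\dim_HZ_\gamma\ge2/3$.

(b) The function $\sigma\mapsto\mathcal L^\sigma(u;v)$ is convex and nondecreasing. If its derivative at $\rho$ vanishes, it is constant on $(-\infty,\rho]$. Otherwise it is strictly smaller at every $\rho'<\rho$.

(c) By convexity and scaling, it suffices to treat $\rho=0$, $u=(0,0)$ and $v=(0,1)$. Take $\alpha=\frac12$, and reflect the weights to obtain a symmetric $n\times n$ matrix. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its RSK shape. Then $\lambda_1=X(1,1;n,n)$. The shape has the Laguerre orthogonal density, proportional to
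$$\prod_{i<j}(\lambda_i-\lambda_j)\prod_ie^{-\lambda_i/2};$$
see [BR01a, FR05]. By [RRV11], $n^{-1/3}(\lambda_1-\lambda_2)$ converges in law to an almost surely positive limit.

Place an optimal path for $X$ weakly above the diagonal, and an optimal path for $X^0$ strictly below it. These paths are disjoint. Greene's theorem therefore gives $\lambda_1+\lambda_2\ge\lambda_1+X^0(1,1;n,n)$, that is,
$$X(1,1;n,n)-X^0(1,1;n,n)\ge\lambda_1-\lambda_2 . \tag{6.3}$$

Pass to a joint subsequential limit of $(\mathcal L_n^\sigma)_\sigma$ and the rescaled $X^0(1,1;n,n)$. Call the latter limit $Y$. Then $Y\overset d=\mathcal A(0)$, and $Y\le\mathcal L^\sigma(u;v)$ for every $\sigma$. By Lemma 4.2, $\mathbb E\mathcal L^\sigma(u;v)\to\mathbb EY$ as $\sigma\to-\infty$. So $Y=\inf_\sigma\mathcal L^\sigma(u;v)$ almost surely.

By (6.3), $\mathcal L^0(u;v)>Y$ almost surely. Thus $\sigma\mapsto\mathcal L^\sigma(u;v)$ is not constant on $(-\infty,0]$, and $\ell^0(u;v)>0$. ∎

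Theorem 1.1 follows from Theorems 1.4 and 1.6.

## 7. The local time representation

Fix $\rho\ne\rho'$; the case $\rho=\rho'$ is (2.1). Write $\rho_1<\rho_2$ for the same two numbers in increasing order. Let $\ell_*=\ell_-^\rho$ if $\rho'>\rho$, and $\ell_*=\ell^\rho_+$ if $\rho'<\rho$. In both cases $(\rho'-\rho)\ell_*$ is lower semicontinuous. Define the error of the linear approximation by
$$d(p;q)=\mathcal L^{\rho'}(p;q)-\mathcal L^\rho(p;q)-(\rho'-\rho)\,\ell_*(p;q).$$
Convexity gives
$$0\le d(p;q)\le(\rho_2-\rho_1)\big[\ell_+^{\rho_2}(p;q)-\ell_-^{\rho_1}(p;q)\big]. \tag{7.1}$$

For a dyadic interval $I=[a,b]$, let $\mu_{I,k}$ be the local time of $\omega_I^{\rho_k}$, for $k=1,2$. Set
$$e_I=\mu_{I,2}(I)-\mu_{I,1}(I)=\ell^{\rho_2}(0,a;0,b)-\ell^{\rho_1}(0,a;0,b)\ \ge0 .$$

**Lemma 7.1.** *Almost surely, the following holds for every dyadic $I$. Let $\gamma$ be an $\mathcal L^{\rho'}$-geodesic whose time interval contains $I$, and let $p<q$ be contacts of $\gamma$ in $I$. Then*
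$$d(0,p;0,q)\le(\rho_2-\rho_1)\,e_I .$$

*Proof.* We first show that $\mu_{I,1}(J)\le\mu_{I,2}(J)$ for every closed interval $J\subset I$. If $\omega^{\rho_1}_I$ has fewer than two contacts in $J$, the left side is zero. Otherwise let $p'<q'$ be its first and last contacts in $J$. By Lemma 5.2(c), they are also contacts of $\omega_I^{\rho_2}$. So, by convexity,
$$\mu_{I,1}(J)=\ell^{\rho_1}(0,p';0,q')\le\ell^{\rho_2}(0,p';0,q')\le\mu_{I,2}(J).$$

By Lemma 5.2(a) and (c), the times $p,q$ are contacts of $\omega_I^{\rho_2}$. Hence
$$\ell_+^{\rho_2}(0,p;0,q)=\mu_{I,2}([p,q]).$$

By Lemma 5.2(b), every $\mathcal L^{\rho_1}$-geodesic from $(0,p)$ to $(0,q)$ passes through all contacts of $\omega_I^{\rho_1}$ in $[p,q]$. Apply Lemma 5.1(a) at the first and last of them. This gives
$$\ell_-^{\rho_1}(0,p;0,q)\ge\mu_{I,1}([p,q]).$$
If there are fewer than two such contacts, the right side is zero and the bound is trivial.

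The bracket in (7.1) is therefore at most $(\mu_{I,2}-\mu_{I,1})([p,q])$. By the first paragraph, this is at most $e_I$. ∎

**Lemma 7.2.** *Let $Z\subset[s,t]$ be a random compact set of Lebesgue measure zero, which may depend on the landscapes. Let $\Sigma_\delta$ be the sum of $e_I$ over the dyadic intervals $I$ of length $\delta$ that meet $Z$. Then $\Sigma_\delta\to0$ in probability as $\delta\to0$.*

*Proof.* By (4.3) and Lemma 4.2,
$$\mathbb E e_I=\delta^{2/3}\big[m'(\rho_2\delta^{1/3})-m'(\rho_1\delta^{1/3})\big]\le C_0\delta .$$
By (5.1) and scaling, $\mathbb Ee_I^2\le C\delta^{4/3}$.

The variables $e_I$ with $|I|=\delta$ are independent. So, for a fixed dyadic interval $J$, the sum $\sum_{I\subset J}e_I$ has mean at most $C_0|J|$ and variance at most $C\delta^{1/3}$.

Fix a dyadic length $\delta_0$, and let $U$ be the union of the closed dyadic intervals of that length that meet $Z$. Only finitely many intervals can occur. Hence, with probability tending to one as $\delta\to0$,
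$$\Sigma_\delta\le C_0\,\mathrm{Leb}(U)+\delta_0 .$$
Since $Z$ is compact and null, $\mathrm{Leb}(U)\to0$ almost surely as $\delta_0\to0$. ∎

*Proof of Theorem 1.5.* By Theorem 1.4, almost surely $\ell^\rho=\ell_*$ for every pair of points that occurs in (1.2). Since $d\ge0$, each bracket in (1.2) is at most $\mathcal L^{\rho'}(p_{j-1};p_j)$. So the right side of (1.2) is at most $\mathcal L^{\rho'}(u;v)$, by (2.1).

For the reverse inequality, let $\gamma$ be the $\mathcal L^{\rho'}$-geodesic from $u$ to $v$. For any chain of points on $\gamma$,
$$\sum_j\big[\mathcal L^\rho(p_{j-1};p_j)+(\rho'-\rho)\ell_*(p_{j-1};p_j)\big]=\mathcal L^{\rho'}(u;v)-\sum_jd(p_{j-1};p_j). \tag{7.2}$$
We construct chains for which the last sum is arbitrarily small.

Fix a small dyadic $\delta$. Mark the times $s$ and $t$, and the first and last multiples of $\delta$ in $(s,t)$. In each dyadic interval $I$ of length $\delta$ between these two multiples, mark the first and last contacts of $\gamma$, if there are any. The marked times cut $\gamma$ into finitely many pieces, of three kinds.

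1. *The two end pieces.* By (7.1) and Lemma 5.1(b), each has error at most $C\delta^{2/3}\log^3(1/\delta)$.
2. *Pieces joining the first and last contacts in one interval $I$.* By Lemma 7.1, such a piece has error at most $(\rho_2-\rho_1)e_I$.
3. *Pieces with no contact in their interior.* Cut off a very short part at each end; the errors of these parts are arbitrarily small by Lemma 5.1(b). Divide the remainder so finely that Lemma 2.2(b) gives $d=0$ on every part. In this way the total error from all pieces of this kind can be made less than $\delta$.

By Theorem 1.6(a), $Z_\gamma$ is Lebesgue null. By Lemma 7.2 with $Z=Z_\gamma$, the total error tends to zero in probability as $\delta\to0$. Hence, almost surely, (7.2) comes arbitrarily close to $\mathcal L^{\rho'}(u;v)$.

The left side of (7.2) is lower semicontinuous in the intermediate points. So these points may be replaced by nearby rational points of $\mathbb H$, at an arbitrarily small loss. This proves (1.2).

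By Theorem 1.4(b), the right side of (1.2) is a function of $\mathcal L^\rho$. Apply this to rational $\rho'$, $u$ and $v$, and use continuity. It follows that $\mathcal L^\rho$ determines the whole family. ∎
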